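\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Fl}{\mathcal{F}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Question}[thm]{Question}
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Example}[thm]{Example}
\newtheorem{Notation}[thm]{Notation}
\newtheorem{Construction}[thm]{Construction}
\numberwithin{equation}{section}

\begin{document}

\title{On the number of real quadrics tangent to given quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
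Steiner's problem in $\PP^n$ asks for the smooth quadrics tangent to $n(n+3)/2$ general quadrics. We determine the growth of the largest possible number of real solutions. We prove that, for suitable real quadrics, at least a fraction $(e^5n)^{-n}$ of the complex solutions are real, and that the logarithms of the real and of the complex count are both $n^2\log n-\frac{1-\log 2}{2}n^2+O(n\log n)$. The real solutions are constructed near the closed orbit of the space of complete quadrics.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\textit{Steiner's problem} in $\PP^n$ consists in finding the smooth quadric hypersurfaces tangent to $N=n(n+3)/2$ general quadrics. There are $3264$ solutions in the plane, and H. Schubert found $666841088$ solutions in $\PP^3$ \cite{Sc79}. In arbitrary dimension the number $S_n$ of complex solutions is an intersection number on the \textit{space of complete quadrics}. Rigorous foundations for this calculus were given by I. Vainsencher \cite{Va82}, by C. De Concini and C. Procesi \cite{DP83}, and by W. Fulton, S. Kleiman and R. MacPherson \cite{FKM83}.

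W. Fulton asked how many solutions of an enumerative problem can be real, taking Steiner's problem as his example \cite[p.~55]{Fu84}. Let $R_n$ be the largest number of real solutions that occurs for $N$ general real quadrics in $\PP^n$. F. Ronga, A. Tognoli and T. Vust proved that $R_2=3264$ \cite{RTV97}, a fact also found by Fulton. T. Brysiewicz, C. Fevola and B. Sturmfels conjectured that $R_3=S_3$, and verified by certified computations that many problems of quadric surfaces tangent to linear spaces can have only real solutions \cite{BFS21}. For large $n$ we are not aware of any lower bound for $R_n$ in the literature, not even one of the form $S_n^{\,c}$ with $c>0$.

In this paper we answer Fulton's question for Steiner's problem asymptotically. The usual scale for such a comparison is the logarithmic one, as in the theorem of I. Itenberg, V. Kharlamov and E. Shustin on rational plane curves \cite{IKS04}. We show that $\log R_n$ and $\log S_n$ have the same leading term and also the same second term. Set $d=n(n+1)/2$, so that $N=d+n$.

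\begin{thm}\label{main}
Let $n\geq 2$ and $U_n=2^{N+d}\,N!\,n^n/n!$. Then
$$\frac{U_n}{(e^5n)^n}\ \leq\ R_n\ \leq\ S_n\ \leq\ U_n.$$
In particular $\log R_n/\log S_n=1-O(1/n)$, and both $\log R_n$ and $\log S_n$ are equal to
$$n^2\log n-\frac{1-\log 2}{2}\,n^2+O(n\log n).$$
\end{thm}

The upper bound is proved in Section \ref{sec1}. For the lower bound we work near the closed orbit of the space of complete quadrics, which is the variety $\Fl$ of complete flags and has dimension $d$. Tangency to a linear space restricts on $\Fl$ to twice a Schubert divisor. In one of the $2^n$ real orthants normal to $\Fl$, all these double divisors split into two real sheets at the same time.

In Section \ref{sec3} we force solutions into that orthant by letting $n$ pairs of conditions collide, one pair for each boundary divisor. A real solution of a Schubert problem then gives $2^{d-n}$ real quadrics. This yields the following result, in which $\omega_1,\dots,\omega_n$ are the classes of the Schubert divisors of $\Fl$.

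\begin{thm}\label{main2}
Let $n\geq 2$, and let $m_1,\dots,m_n\geq 2$ be integers with sum $N$. There are general real linear spaces in $\PP^n$, with $m_k$ of them of dimension $k-1$, that are tangent to at least
$$2^{\binom n2}\int_{\Fl}\omega_1^{m_1-1}\cdots\omega_n^{m_n-1}$$
real smooth quadrics.

Furthermore, there are $N$ general real flags in $\PP^n$ such that, among the smooth complex quadrics tangent to some member of each flag, at least a fraction $(e^5n)^{-n}$ are real.
\end{thm}

In Section \ref{sec4} we replace each flag by a nearby smooth quadric, which multiplies the number of real solutions by $2^N$. In Section \ref{sec5} we count the solutions obtained.

Three ingredients come from earlier work. The construction of real Schubert problems in Section \ref{sec2} is F. Sottile's \cite{So00}; we include a proof because we need one configuration that serves many problems at once. Diagonal forms with alternating signs were used by F. Sottile and T. Theobald to double the real solutions of a Schubert problem, in their study of linear spaces tangent to given quadrics \cite{ST05}. In our case the degenerating quadric is the unknown, so its signs cannot be prescribed and must result from the equations. Finally, passing from flags to quadrics is the method of \cite{RTV97}. It was proposed for $n=3$ in \cite[Section 6]{BFS21}, and a version for circles tangent to conics appears in \cite{LLXY26}.

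Our theorem is asymptotic, and it does not prove the conjecture $R_3=S_3$ of \cite{BFS21}. For small $n$ our bound is far from $S_n$, see Example \ref{small}. The following remains open.

\begin{Question}
Is there a constant $c>0$ with $R_n\geq c^nS_n$ for all $n$? Is $R_n<S_n$ for some $n$?
\end{Question}

\subsection*{Organization of the paper}
Throughout, $n\geq 2$ and $V$ is a real vector space of dimension $n+1$. Varieties are complex, with the real structure induced by $V$. Open sets of real data are open in the Euclidean topology. Section \ref{sec1} recalls complete quadrics and bounds $S_n$. Section \ref{sec2} treats real Schubert problems. Sections \ref{sec3} and \ref{sec4} construct real quadrics tangent to flags and to quadrics respectively. Theorems \ref{main} and \ref{main2} are proved in Section \ref{sec5}.

\section{Spaces of complete quadrics}\label{sec1}

Quadrics in $\PP^n=\PP(V_\CC)$ are parametrized by $\PP^N=\PP(\Sym^2V_\CC^*)$. Two smooth quadrics $Q,C$ are \textit{tangent} if the polynomial $\det(C+\lambda Q)$ has a multiple root.

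Let $F=(F_1\subset\dots\subset F_n)$ be a flag in $V$, with $\dim F_k=k$. Choose a basis of $V$ whose first $k$ vectors span $F_k$ for every $k$. We denote by $\Delta_k(Q,F)$ the leading principal $k\times k$ minor of $Q$ in this basis, with $\Delta_0=1$ and $\Delta_{n+1}=\det Q$. Then $Q$ is tangent to $\PP(F_k)$ if and only if $\Delta_k(Q,F)=0$. For $k=1$ this means that $Q$ contains the point $\PP(F_1)$.

\begin{Notation}
A \textit{word} is an element $\kappa=(\kappa_1,\dots,\kappa_N)$ of $\{1,\dots,n\}^N$. To a word and to flags $F^1,\dots,F^N$ we attach the system
\begin{equation}\label{system}
\Delta_{\kappa_j}(Q,F^j)=0,\qquad j=1,\dots,N.
\end{equation}
\end{Notation}

The space of complete quadrics $\mathcal{Q}(n)$ is the closure of the image of the set of smooth quadrics under the map
$$Q\longmapsto (Q,\wedge^2Q,\dots,\wedge^nQ)\in\prod_{k=1}^n\PP\Big(\Sym^2\bigwedge^kV_\CC^*\Big).$$
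Let $D_k$ be the pull-back of the hyperplane class of the $k$-th factor. It is the class of the strict transform of $\{\Delta_k=0\}$, see \cite{Va82} or \cite[Sections 3 and 4]{Ma20}. We use two classical facts \cite{Va82}, \cite{DP83}, \cite{FKM83}. For general flags, exactly $D_{\kappa_1}\cdots D_{\kappa_N}$ smooth complex quadrics satisfy (\ref{system}). The number of smooth complex quadrics tangent to $N$ general quadrics is
\begin{equation}\label{Sn}
S_n=2^N(D_1+\dots+D_n)^N.
\end{equation}

\begin{Remark}\label{simple}
A solution of a square system of analytic equations is \textit{simple} if the Jacobian matrix is invertible there. By the implicit function theorem, finitely many distinct simple real solutions remain distinct, simple and real under small real perturbations of the system.

Nonempty open sets of real flags, or of real quadrics, are Zariski dense. So we may always perturb the data into general position without losing simple real solutions. In particular, $R_n\geq r$ as soon as all the $N$-tuples in a nonempty open set have at least $r$ real smooth tangent quadrics.
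\end{Remark}

\begin{Lemma}\label{general}
For general flags $F^1,\dots,F^N$ and every word $\kappa$, a smooth solution $Q$ of (\ref{system}) satisfies $\Delta_h(Q,F^j)\neq 0$ whenever $h\neq\kappa_j$. In particular, distinct words have no smooth solution in common.
\end{Lemma}
\begin{proof}
For a fixed flag, $\Delta_1,\dots,\Delta_n$ are irreducible polynomials of distinct degrees. Hence any two of them cut out a subset of codimension two. Smooth quadrics form a homogeneous space of dimension $N$. By Kleiman's theorem \cite{Kl74}, general translates of subvarieties whose codimensions add up to $N+1$ have empty intersection in it.
\end{proof}

\begin{Proposition}\label{upper}
We have $(D_1+\dots+D_n)^N\leq 2^d\,N!\,n^n/n!$. Therefore $S_n\leq U_n$.
\end{Proposition}
\begin{proof}
Let $M_t$ be the span of the products of minors of a generic symmetric matrix having exactly $t$ factors of each size $1,\dots,n$. This is the degree $t$ part of the homogeneous coordinate ring of $\mathcal{Q}(n)$ in the Segre embedding. So
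\begin{equation}\label{hilb}
\dim M_t=(D_1+\dots+D_n)^N\,\frac{t^N}{N!}+O(t^{N-1}).
\end{equation}
The $GL(V_\CC)$-module $\Sym(\Sym^2V_\CC)$ is the direct sum of the irreducible modules $V_{2\lambda}$, each taken once, where $\lambda$ runs over the partitions with at most $n+1$ parts \cite[Section 5.7]{GW09}. Its submodule $M_t$ is a quotient of $\bigotimes_{k=1}^n(\bigwedge^kV_\CC)^{\otimes 2t}$. Hence $V_{2\lambda}$ occurs in $M_t$ only if $\lambda\leq t\rho$ in the dominance order, where $\rho=(n,n-1,\dots,0)$.

Such a $\lambda$ has fixed size, so it is determined by its $n$ consecutive differences. These are nonnegative and add up to at most $tn$. Thus there are at most $\binom{tn+n}{n}$ such partitions.

Put $y=(2\lambda+\rho)/(2t+1)$, so that $y\leq\rho$. Weyl's dimension formula reads
$$\dim V_{2\lambda}=(2t+1)^d\prod_{i<j}\frac{y_i-y_j}{j-i}.$$
Since $\log x\leq x-1$, the logarithm of the product is at most
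$$\sum_{i<j}\frac{(y_i-\rho_i)-(y_j-\rho_j)}{j-i}=\sum_{i=1}^{n+1}c_i(y_i-\rho_i),\qquad c_i=\sum_{h=1}^{n+1-i}\frac1h-\sum_{h=1}^{i-1}\frac1h.$$
The $c_i$ decrease, the partial sums of $y-\rho$ are nonpositive, and the total sum of $y-\rho$ is zero. Summation by parts shows that $\sum c_i(y_i-\rho_i)\leq 0$. We get $\dim M_t\leq\binom{tn+n}{n}(2t+1)^d$, and we conclude by (\ref{hilb}) and (\ref{Sn}).
\end{proof}

\section{Real Schubert problems}\label{sec2}

Let $\Fl$ be the variety of flags $E=(E_1\subset\dots\subset E_n)$ in $V_\CC^*$. A basis $x_1,\dots,x_{n+1}$ is \textit{adapted} to $E$ if $x_1,\dots,x_k$ span $E_k$ for every $k$. Given a flag $F$ in $V$, the Schubert divisor $\Omega_k(F)\subset\Fl$ consists of the $E$ for which the restriction $E_k\rightarrow F_k^*$ is not an isomorphism. Its local equation is
$$(x_1\wedge\dots\wedge x_k)(F_k)=0,$$
where the $k$-form is evaluated on a basis of $F_k$. Its class is $\omega_k$. We set $\Omega_0(F)=\Omega_{n+1}(F)=\emptyset$.

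\begin{Lemma}\label{nonzero}
Let $E\in\Omega_k(F)$ lie neither on $\Omega_{k-1}(F)$ nor on $\Omega_{k+1}(F)$, and let $x_1,\dots,x_{n+1}$ be adapted to $E$. Then
$$(x_1\wedge\dots\wedge x_{k-1}\wedge x_{k+1})(F_k)\neq 0.$$
Furthermore, the following linear form on $\End(V)$ is not zero:
$$A\longmapsto\frac{d}{d\delta}\Big|_{\delta=0}(x_1\wedge\dots\wedge x_k)\big((1+\delta A)F_k\big).$$
\end{Lemma}
\begin{proof}
The forms $x_1,\dots,x_{k-1}$ are independent on $F_{k-1}$, hence on $F_k$. The forms $x_1,\dots,x_{k+1}$ span $F_{k+1}^*$, hence $F_k^*$. On $F_k$ the form $x_k$ is a combination of $x_1,\dots,x_{k-1}$, so $x_{k+1}$ is not. This proves the first claim.

For the second we may extend scalars to $\CC$. Take $A$ with $x_k\circ A=x_{k+1}$ and $x_i\circ A=0$ for $i\neq k$. The derivative is then the number in the first claim.
\end{proof}

Fix a real flag $F$ with an adapted basis, and let $z_1,\dots,z_{n+1}$ be the dual basis. Write $[k]=\{1,\dots,k\}$. For a permutation $w$ of $[n+1]$, let $O_w\subset\Fl$ be the orbit, under the stabilizer of $F$, of the flag with adapted basis $z_{w(1)},\dots,z_{w(n+1)}$. Its closure $Y_w$ has codimension $\ell(w)$, and it is the union of the $O_{w'}$ with $w'\geq w$ in the Bruhat order. Let $p_I$ denote the Pl\"ucker coordinates of $E_k$.

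We need the following standard facts, see \cite[Sections 1.3, 1.4 and 2.1]{Br05}.
\begin{itemize}
\item[-] The intersection number of two Schubert varieties of complementary dimensions is $0$ or $1$.
\item[-] The coordinate $p_I$ vanishes on $Y_w$ unless $I\geq w[k]$ componentwise.
\item[-] The variety $Y_w$ is normal, and the divisor of $p_{w[k]}$ on $Y_w$ is a sum of distinct Schubert varieties $Y_{w'}$, each with multiplicity one. This is the Chevalley--Monk formula.
\end{itemize}

We call $S\subset[n]$ \textit{sparse} if it contains no two consecutive integers. In this case $w_S$ denotes the product of the commuting transpositions $s_k=(k,k+1)$ with $k\in S$, and $\omega_S=\prod_{k\in S}\omega_k$.

\begin{Lemma}\label{sparse}
If $S$ is sparse then $\bigcap_{k\in S}\Omega_k(F)=Y_{w_S}$. The intersection is transverse along $O_{w_S}$, and $O_{w_S}$ is disjoint from $\Omega_h(F)$ for $h\notin S$. In particular $\omega_S=[Y_{w_S}]$.
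\end{Lemma}
\begin{proof}
The orbit $O_w$ is contained in $\Omega_k(F)$ if $w[k]\neq[k]$, that is if $s_k$ occurs in the reduced expressions of $w$. Otherwise it is disjoint from $\Omega_k(F)$. The set-theoretic claims now follow from the subword description of the Bruhat order.

Let $E\in O_{w_S}$ and $k\in S$. Replacing $x_k$ by $x_k+tx_{k+1}$ gives a curve through $E$ along which only $E_k$ moves. This curve stays in $\Omega_h(F)$ for $h\in S\setminus\{k\}$, and by Lemma \ref{nonzero} it is transverse to $\Omega_k(F)$. So the differentials of the local equations are independent at $E$.
\end{proof}

The next proof follows the method of \cite{So00}.

\begin{Proposition}\label{schubert}
Let $S$ be sparse and $0\leq s\leq d-|S|$. There is a nonempty open set of real flags $(F',G^1,\dots,G^s)$ with the following property. For every $w$ with $\dim Y_w=s+|S|$ and every $(k_1,\dots,k_s)\in[n]^s$, the intersection
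\begin{equation}\label{inter}
Y_w\cap\bigcap_{k\in S}\Omega_k(F')\cap\bigcap_{j=1}^s\Omega_{k_j}(G^j)
\end{equation}
is contained in $O_w$, is transverse, and consists of real points. Moreover, it is disjoint from $\Omega_h(F')$ for $h\notin S$, and from $\Omega_h(G^j)$ for $h\neq k_j$.
\end{Proposition}
\begin{proof}
By Lemma \ref{sparse} and Kleiman's theorem, all the claims except reality hold for general flags. The number of points is then $\int_{Y_w}\omega_S\,\omega_{k_1}\cdots\omega_{k_s}$. By Remark \ref{simple}, it suffices to find one real tuple for which each intersection (\ref{inter}) contains this many simple real points in the smooth locus of $Y_w$.

We argue by induction on $s$. For $s=0$ and a general real $F'$ there is at most one point, and it is real since it is fixed by conjugation.

Let $s\geq 1$, and take $F',G^1,\dots,G^{s-1}$ as given by the induction hypothesis. Let $G$ be a real flag whose Pl\"ucker coordinates are all nonzero, and set $G(t)=\diag(t,t^2,\dots,t^{n+1})\,G$. Write $\|I\|=\sum_{i\in I}i$. For $t\neq 0$ the divisor $\Omega_k(G(t))$ is cut out on $Y_w$ by
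$$\varphi_t=\sum_{I\geq w[k]}t^{\|I\|-\|w[k]\|}\,p_I(G)\,p_I.$$
This is a polynomial in $t$, and $\varphi_0$ is a nonzero multiple of $p_{w[k]}$.

Take $k=k_s$, and let $Y_{w'}$ be a component of the divisor of $\varphi_0$ on $Y_w$. Since $Y_w$ is normal and $O_{w'}$ is an orbit of codimension one, $Y_w$ is smooth along $O_{w'}$. By the Chevalley--Monk formula, $\varphi_0$ is a local equation of $O_{w'}$ at each of its points. Hence the real points given by the induction hypothesis for $w'$ and $k_1,\dots,k_{s-1}$ are simple solutions on $Y_w$ of the previous equations together with $\varphi_0=0$.

Summing over $w'$ we obtain $\int_{Y_w}\omega_S\,\omega_{k_1}\cdots\omega_{k_s}$ distinct simple real solutions, and they persist for small real $t$. There are finitely many choices of $w,k_1,\dots,k_s$, so a single small $t\neq0$ works for all of them. We take $G^s=G(t)$.
\end{proof}

\section{Quadrics tangent to flags}\label{sec3}

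We now parametrize the real quadrics near the closed orbit whose diagonal coefficients alternate in sign.

\begin{Construction}\label{chart}
Fix any basis $\zeta_1,\dots,\zeta_{n+1}$ of $V^*$. Let $\mathcal{U}\cong\RR^d$ be the set of real flags $E\in\Fl$ having an adapted basis of the form $x_i=\zeta_i+\sum_{j>i}u_{ij}\zeta_j$. For $E\in\mathcal{U}$ and $\eta\in\RR^n$ set
$$Q(E,\eta)=\sum_{i=1}^{n+1}q_i\,x_i^2,\qquad q_i=(-\eta_1^2)\cdots(-\eta_{i-1}^2).$$
If all the $\eta_k$ are nonzero then $Q(E,\eta)$ is smooth. Completing squares recovers the $u_{ij}$ and the $\eta_k^2$ as rational functions of the quadric, regular at $Q(E,\eta)$. Hence $\mathcal{U}\times(\RR^*)^n\rightarrow\PP^N(\RR)$ is a local analytic isomorphism. Two points have the same image only if they differ by the signs of the $\eta_k$.
\end{Construction}

\begin{Lemma}\label{factor}
Let $F$ be a real flag, and let $E^0\in\mathcal{U}\cap\Omega_k(F)$ lie neither on $\Omega_{k-1}(F)$ nor on $\Omega_{k+1}(F)$. For a $k$-dimensional subspace $L\subset V$ with a basis, put $a(E,L)=(x_1\wedge\dots\wedge x_k)(L)$. Near $(E,\eta,L)=(E^0,0,F_k)$ there is a nowhere zero real analytic function $b(E,\eta,L)$ such that
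$$\det\big(Q(E,\eta)|_L\big)=q_1\cdots q_k\,(a-\eta_kb)(a+\eta_kb).$$
\end{Lemma}
\begin{proof}
For $I=\{i_1<\dots<i_k\}$ put $q_I=q_{i_1}\cdots q_{i_k}$ and $x_I=x_{i_1}\wedge\dots\wedge x_{i_k}$. The Cauchy--Binet formula gives
$$\det\big(Q(E,\eta)|_L\big)=\sum_Iq_I\,x_I(L)^2.$$
The ratio $q_I/q_{[k]}=\prod_r q_{i_r}/q_r$ is a monomial in the $-\eta_h^2$ of degree $\sum_r(i_r-r)$. If $I\neq[k]$ then $i_k>k$, so this monomial is divisible by $-\eta_k^2$. Its degree is one only for $I'=\{1,\dots,k-1,k+1\}$. Therefore
$$\det\big(Q(E,\eta)|_L\big)=q_{[k]}\,(a^2-\eta_k^2B),$$
where $B$ is a polynomial equal to $x_{I'}(L)^2$ at $\eta=0$. By Lemma \ref{nonzero} we have $B(E^0,0,F_k)>0$, and we take $b=\sqrt B$.
\end{proof}

\begin{Definition}\label{adm}
Let $u=\lceil n/2\rceil$ and $v=\lfloor n/2\rfloor$. A word $\kappa$ is \textit{admissible} if each odd element of $[n]$ occurs twice among its first $2u$ letters, and each even element occurs twice among the next $2v$ letters. The remaining $d-n$ letters are arbitrary. For an admissible word we set
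$$\nu(\kappa)=\int_{\Fl}\omega_1\cdots\omega_n\prod_{j>2n}\omega_{\kappa_j}.$$
\end{Definition}

\begin{thm}\label{lift}
There is a nonempty open set of real flags $(F^1,\dots,F^N)$ such that, for every admissible word $\kappa$, at least $2^{d-n}\nu(\kappa)$ real smooth quadrics are simple solutions of (\ref{system}).
\end{thm}
\begin{proof}
Let $S_1$ and $S_2$ be the sets of odd and of even elements of $[n]$. Apply Proposition \ref{schubert} with $S=S_2$, $s=d-n$ and $w=w_{S_1}$, and rename the flags $G^1,\dots,G^s$ as $F^{2n+1},\dots,F^N$. By Lemma \ref{sparse}, for every admissible $\kappa$ the $d$ divisors
\begin{equation}\label{divisors}
\Omega_k(F)\ \ (k\in S_1),\qquad \Omega_k(F')\ \ (k\in S_2),\qquad \Omega_{\kappa_j}(F^j)\ \ (j>2n)
\end{equation}
meet transversally in a set $Z_\kappa$ of $\nu(\kappa)$ real points. At these points the hypothesis of Lemma \ref{nonzero} holds for each of the divisors (\ref{divisors}). Choose the basis in Construction \ref{chart} so that $\mathcal{U}$ contains the finite set $Z=\bigcup_\kappa Z_\kappa$.

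For $E^0\in Z$ and $k\in[n]$, let $\alpha_{E^0,k}$ be the nonzero linear form of Lemma \ref{nonzero}. It is taken with respect to $F$ if $k$ is odd, and to $F'$ if $k$ is even. Choose $A_1,\dots,A_{2n}\in\End(V)$ on which each of these finitely many forms takes pairwise distinct values. For small $\delta\in\RR$ define
$$F^j=\begin{cases}(1+\delta A_j)F& \text{if } 1\leq j\leq 2u,\\ (1+\delta A_j)F'& \text{if } 2u<j\leq 2n.\end{cases}$$
We give these flags the bases transported from $F$ and $F'$.

Fix an admissible $\kappa$, a point $E^0\in Z_\kappa$, and signs $\sigma_j\in\{1,-1\}$ for $j>2n$. Let $a_j(E,\delta)$ and $b_j(E,\eta,\delta)$ be the functions of Lemma \ref{factor} for $L=F^j_{\kappa_j}$. For $k\in[n]$, let $k'<k''$ be the two positions of $k$ among the first $2n$ letters of $\kappa$. At $\delta=0$ we have $a_{k'}=a_{k''}$ and $b_{k'}=b_{k''}$. In particular $(a_{k'}-a_{k''})/\delta$ is analytic at $\delta=0$.

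Substitute $\eta=\delta\theta$, and consider the following $N$ equations in the $N$ unknowns $(E,\theta)$:
\begin{align}
a_j-\sigma_j\,\delta\theta_{\kappa_j}b_j&=0 && (j>2n),\label{e1}\\
a_{k'}-\delta\theta_k\,b_{k'}&=0 && (k\in[n]),\label{e2}\\
\frac{a_{k'}-a_{k''}}{\delta}-\theta_k\,(b_{k'}+b_{k''})&=0 && (k\in[n]).\label{e3}
\end{align}
At $\delta=0$, equations (\ref{e1}) and (\ref{e2}) do not involve $\theta$. They are the local equations of the divisors (\ref{divisors}), and $E^0$ is a simple solution. Equations (\ref{e3}) then give
$$\theta_k=\theta_k^0:=\frac{\alpha_{E^0,k}(A_{k'})-\alpha_{E^0,k}(A_{k''})}{2\,b_{k'}(E^0,0,0)},$$
which is real and nonzero. The Jacobian matrix at $(E^0,\theta^0)$ is block triangular with invertible diagonal blocks. So for small $\delta$ there is a simple real solution $(E,\theta)$ converging to $(E^0,\theta^0)$.

Let $\delta\neq 0$ be small. All the $\eta_k=\delta\theta_k$ are nonzero, so $Q(E,\eta)$ is a real smooth quadric. Subtracting $\delta$ times (\ref{e3}) from (\ref{e2}) gives $a_{k''}+\eta_kb_{k''}=0$. Thus our system is equivalent to the vanishing, for each $j=1,\dots,N$, of one of the two factors $a_j\pm\eta_{\kappa_j}b_j$. At the solution the other factor equals $\pm2\eta_{\kappa_j}b_j\neq 0$. By Lemma \ref{factor} and Construction \ref{chart}, $Q(E,\eta)$ is a simple solution of (\ref{system}).

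It remains to see that distinct choices of $(E^0,\sigma)$ give distinct quadrics. The quadric determines $E$, and hence $E^0$ if $\delta$ is small. The vector $\theta^0$ does not depend on $\sigma$, so the signs of the $\eta_k$ are known, and the quadric determines $\eta$. Then (\ref{e1}) determines $\sigma$.

We have found $2^{d-n}\nu(\kappa)$ quadrics. One small $\delta\neq 0$ serves all the finitely many triples $(\kappa,E^0,\sigma)$, and Remark \ref{simple} gives an open set of flags.
\end{proof}

\section{Quadrics tangent to quadrics}\label{sec4}

The factor $2^N$ in (\ref{Sn}) can always be realized over $\RR$. For $n=2$ this is the degeneration of \cite{RTV97}. The reason is the following classical sign rule for principal minors.

\begin{Lemma}\label{jacobi}
Let $Q$ be a real quadric and $F$ a real flag. If $\Delta_k=0$ and $\Delta_{k-1}\Delta_{k+1}\neq 0$, then $\Delta_{k-1}\Delta_{k+1}<0$.
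\end{Lemma}
\begin{proof}
The orthogonal complement of $F_{k-1}$ in $F_{k+1}$ is a plane on which the determinant of $Q$ has the sign of $\Delta_{k+1}/\Delta_{k-1}$. Since $\Delta_k=0$, this plane meets $F_k$ in an isotropic line. A nondegenerate real binary form with an isotropic line has negative determinant.
\end{proof}

\begin{Proposition}\label{double}
Let $F^1,\dots,F^N$ be real flags satisfying the conclusion of Lemma \ref{general}. Let $\Sigma$ be a finite set of real smooth quadrics, each of which is a simple solution of (\ref{system}) for some word. Then $R_n\geq 2^N|\Sigma|$.
\end{Proposition}
\begin{proof}
First consider one flag $F$ with its basis. For real $\tau\neq0$, let $C(\tau)$ be the diagonal form with entries $(-\tau^2)^{1-i}$ for $i=1,\dots,n+1$. Expanding in principal minors we get
\begin{equation}\label{pencil}
\frac{\det(C(\tau)+\lambda Q)}{\det C(\tau)}=\sum_{h=0}^{n+1}(-\tau^2)^{\binom h2}g_h\,\lambda^h,
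\end{equation}
where $g_h=\Delta_h(Q,F)+O(\tau^2)$ is a polynomial in $Q$ and $\tau$.

Fix $k\in[n]$ and substitute $\lambda=(-\tau^2)^{1-k}\tau^{-1}\mu$. For $h=k+i$ we have $\binom h2-h(k-1)=\frac{i(i+1)}{2}-\binom k2$. Hence, up to sign and to a Laurent monomial in $\tau$ and $\mu$, the polynomial (\ref{pencil}) becomes
\begin{equation}\label{Phi}
\Phi=\sum_i(-1)^{i(i+1)/2}\,\tau^{i^2}g_{k+i}\,\mu^i=g_k+\tau\Big(\frac{g_{k-1}}{\mu}-g_{k+1}\mu\Big)+O(\tau^4).
\end{equation}
So a value $\mu\neq 0$ gives a multiple root of (\ref{pencil}) if and only if
\begin{equation}\label{mult}
\Phi=0,\qquad \tau^{-1}\frac{\partial\Phi}{\partial\mu}=0.
\end{equation}
These equations are analytic at $\tau=0$, where they become $\Delta_k=0$ and $\Delta_{k-1}\mu^{-2}+\Delta_{k+1}=0$.

Now let $Q^0\in\Sigma$ have word $\kappa$, and work in an affine chart of $\PP^N$ around $Q^0$. Let $C_j(\tau)$ be the quadric attached to $F^j$. For each $j$ impose (\ref{mult}) with $F=F^j$, $k=\kappa_j$ and an unknown $\mu_j$. This is a system of $2N$ equations in $(Q,\mu_1,\dots,\mu_N)$. By Lemma \ref{jacobi}, at $\tau=0$ it has the $2^N$ real solutions
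$$Q=Q^0,\qquad \mu_j=\mu_j^0=\pm\sqrt{-\frac{\Delta_{\kappa_j-1}(Q^0,F^j)}{\Delta_{\kappa_j+1}(Q^0,F^j)}}.$$
They are simple, because the Jacobian matrix is block triangular and $Q^0$ is a simple solution of (\ref{system}). They therefore persist for small real $\tau\neq0$, and give real smooth quadrics tangent to all the $C_j(\tau)$.

By (\ref{Phi}), along such a solution the function $g_{\kappa_j}/\tau$ attached to $F^j$ tends to
$$2\mu_j^0\,\Delta_{\kappa_j+1}(Q^0,F^j)\neq 0.$$
For small $\tau$ the quadric therefore determines the signs of the $\mu_j^0$, and the $2^N$ quadrics near $Q^0$ are distinct. Distinct elements of $\Sigma$ give distinct quadrics by continuity.

Finally, fix a small $\tau\neq 0$. Our solutions are simple solutions of the system in $(Q,\lambda_1,\dots,\lambda_N)$ which says that $\det(C_j+\lambda Q)$ and its derivative vanish at $\lambda_j$ for every $j$. So they persist when the $C_j$ vary in an open set, and Remark \ref{simple} applies.
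\end{proof}

\section{On the number of real solutions}\label{sec5}

We write $\omega=\omega_1+\dots+\omega_n$ and $K_n=\int_{\Fl}\omega_1\cdots\omega_n\,\omega^{d-n}$.

\begin{Lemma}\label{Kn}
We have
$$K_n=(d-n)!\sum_{(J_1,\dots,J_n)}\frac{1}{|J_1|\cdots|J_n|}\ \geq\ (d-n)!\,\frac{((n-1)!)^2}{n^n},$$
where the sum is over the $n$-tuples of pairwise distinct intervals $J_k\subset[n]$ with $k\in J_k$.
\end{Lemma}
\begin{proof}
By the Borel--Weil theorem and Weyl's dimension formula,
$$\int_{\Fl}(t_1\omega_1+\dots+t_n\omega_n)^d=d!\prod_{J}\frac{\sum_{k\in J}t_k}{|J|},$$
where $J$ runs over the $d$ nonempty intervals of $[n]$. Applying $\partial^n/\partial t_1\cdots\partial t_n$ at $(1,\dots,1)$ gives the equality.

Exactly $k(n+1-k)$ intervals contain $k$. Once $J_1,\dots,J_{k-1}$ are chosen, at least $k(n-k)+1$ choices remain for $J_k$. So the sum has at least $((n-1)!)^2$ terms, and each term is at least $n^{-n}$.
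\end{proof}

\begin{Proposition}\label{explicit}
Set $L_n=2^{d-2n}(2u)!\,(2v)!\,K_n$, with $u,v$ as in Definition \ref{adm}. There are $N$ general real flags such that at least $L_n$ real smooth quadrics are tangent to some member of each flag. Furthermore,
$$R_n\ \geq\ 2^NL_n\ \geq\ \frac{U_n}{(e^5n)^n}.$$
\end{Proposition}
\begin{proof}
Take general flags in the open set of Theorem \ref{lift}. The first $2n$ letters of an admissible word can be chosen in $(2u)!\,(2v)!/2^n$ ways. For each choice, the sum of $\nu(\kappa)$ over the remaining letters is $K_n$. By Lemma \ref{general} distinct words give distinct quadrics. So Theorem \ref{lift} provides $L_n$ real smooth quadrics, and Proposition \ref{double} gives $R_n\geq 2^NL_n$.

For the last inequality, note that $(2u)!\,(2v)!\geq(n!)^2$ and that
$$4^n\frac{N!}{(d-n)!}=\prod_{i=1}^n4(d+i)(d+1-i)\leq(2d+1)^{2n}\leq(n+1)^{4n}\leq e^4n^{4n}.$$
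Together with Lemma \ref{Kn} this yields
$$\frac{2^NL_n}{U_n}\ \geq\ \frac{(n!)^2}{e^4n^{4n}}\cdot\frac{((n-1)!)^2}{n^n}\cdot\frac{n!}{n^n}\ =\ \frac{(n!)^5}{e^4\,n^{6n+2}}.$$
Since $n!\geq\sqrt{2\pi n}\,(n/e)^n$ and $(2\pi)^{5/2}>e^4$, the right hand side is at least $(e^5n)^{-n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The inequality $R_n\leq S_n$ holds by definition, and the other two are Propositions \ref{explicit} and \ref{upper}. Hence $\log R_n$ and $\log S_n$ are both $\log U_n+O(n\log n)$. We have $N+d=n^2+2n$ and $N=n^2/2+O(n)$. Stirling's formula gives
\begin{align*}
\log U_n&=n^2\log 2+\frac{n^2}{2}\Big(\log\frac{n^2}{2}-1\Big)+O(n\log n)\\
&=n^2\log n-\frac{1-\log2}{2}\,n^2+O(n\log n).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Since $m_k\geq 2$ for all $k$, there is an admissible word $\kappa$ in which each $k$ occurs $m_k$ times. Then $\nu(\kappa)=\int_{\Fl}\prod_k\omega_k^{m_k-1}$. As $d-n=\binom n2$, the first claim follows from Theorem \ref{lift}.

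For general flags, Lemma \ref{general} shows that the number of smooth complex quadrics tangent to some member of each flag is $(D_1+\dots+D_n)^N$. By Proposition \ref{upper} this is at most $U_n/2^N$. The second claim now follows from Proposition \ref{explicit}.
\end{proof}

\begin{Example}\label{small}
Lemma \ref{Kn} gives $K_2=2$ and $K_3=38$. So the construction produces $128$ of the $3264$ conics, and $933888$ of the $666841088$ quadric surfaces. Its strength lies in high dimension: by Theorem \ref{main}, both $R_n^{1/N}$ and $S_n^{1/N}$ are asymptotic to $2n^2/e$.
\end{Example}

\end{document}
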